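# Heat Transport in Double-Scaled SYK at Finite Coupling: From the Transient to Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two double-scaled SYK (DSSYK) systems are prepared at different temperatures and joined by a random interaction of strength $\epsilon$. The heat current is known at order $\epsilon^2$, where it peaks and then settles on a plateau that never decays. We sum the expansion in $\epsilon$ to all orders. The Laplace transform of the energy is expressed through Markov jump generators, whose rates are convergent series of connected chord diagrams. This holds for every $q<1$ and every operator dimension when $\epsilon$ is below a positive threshold, and for every $\epsilon$ when the coupling operators are heavy. In both cases we prove that the current tends to zero and that the energies relax to microcanonical averages. At weak coupling, one formula gives the transient, the plateau and its decay, with an error $O(\epsilon^4\log(1/\epsilon))$ that is uniform over all times. The power $\epsilon^4$ is optimal. The decay has an $(\epsilon^2t)^{-7/2}$ tail, whose coefficient we compute.

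## 1 Introduction

When a hot and a cold system are put in contact, the heat current passes through three stages: a transient, a non-equilibrium steady state (NESS), and a decay to equilibrium. Perturbation theory in the coupling $\epsilon$ describes the first two. The third takes a time of order $\epsilon^{-2}$ and is invisible at any finite order.

Loganayagam, Narayan and Swathi [1] computed the current at order $\epsilon^2$ for the DSSYK model [2–4] and for several toy models. They identified a solution covering all three stages as a challenge, and left the higher orders open. The obstacle is that these orders involve correlators with arbitrarily many crossing matter chords.

More is known when the interaction is a structureless random matrix, since crossings are then absent. Li and Chen [5] obtained the current at next-to-leading order in that case. Relaxation and master equations for random matrix couplings were studied in [6–8]. Erdős, Henheik, Reker and Riabov [9] proved a relaxation formula for Wigner perturbations of a general Hamiltonian. It is stated for a narrow energy window in the bulk, in the van Hove limit [10] of fixed $\epsilon^2t$. For ordinary SYK, the full energy curve has been found numerically [11], and quenches of a single dot have been solved at large interaction order [12]. The thermodynamics of Hamiltonians with two chord species has been treated in the limit $q\to1$ [13].

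In this work we keep all crossings and treat the DSSYK transport problem at finite $q$ and finite $\epsilon$. Our results are as follows.

- **Exact solution** (section 4.2). The Laplace transform of the energy is given to all orders in $\epsilon$ by eq. (4.8). The series in it converge up to the real energy axis, including the spectral edges.
- **Equilibration** (section 4.2). At fixed $\epsilon\neq0$ the limit $t\to\infty$ exists and is microcanonical on each energy shell. For heavy operators, both results hold at arbitrarily strong coupling.
- **The current at all times** (section 4.3). At weak coupling,
$$\dot E_c(t)=\epsilon^2\big[j(t)-J(0)+J(\epsilon^2t)\big]+O\big(\epsilon^4\log(1/\epsilon)\big)$$
uniformly for $0\le t<\infty$. Here $\epsilon^2j$ is the current of [1], and $J$ is determined by the same two-point data.

Several of our tools are borrowed. Connected diagrams are free cumulants [14], here of the operator-valued kind [15]. Their role in eigenstate thermalization is developed in [16, 17]. Combining a Bethe–Salpeter equation with a Ward identity is standard for disordered conductors [18], and appendix B.2 adapts an $L^2$ bound from [19]. The new steps are a bound on the DSSYK cumulants of all orders and the estimates that turn it into control at all times.

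Section 2 sets up the problem, and section 3 illustrates the mechanism in a toy model. Section 4 presents the DSSYK results, and section 5 discusses what remains open. The proofs are in appendices A–D.

## 2 Setup for the heat transport

System $a\in\{c,h\}$ consists of $N_a$ Majorana fermions. For $t>0$ the Hamiltonian is
$$H=H_c+H_h+\epsilon V,\qquad H_a=i^{p_a/2}\sum_{|I|=p_a}J^a_I\chi^a_I,\qquad V=i^{(\tilde p_c+\tilde p_h)/2}\sum_{|I|=\tilde p_c,\,|A|=\tilde p_h}J_{IA}\,\chi^c_I\chi^h_A .\tag{2.1}$$
The integers $p_a,\tilde p_a$ are even. All couplings are independent centered Gaussians. We write $\tau$ for the disorder-averaged normalized trace and choose $\tau(H_a^2)=\tau(V^2)=1$. As in appendix A of [1], the interaction carries its own disorder.

In the double-scaling limit, $\tau$ of a word in $H_c,H_h,V$ is a sum over pairings of equal letters, with one factor for each crossing of chords [2–4]. With $m_a=\tilde p_a/p_a$, the factors are:

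| crossing | $H_a$ with $H_a$ | $H_c$ with $H_h$ | $H_a$ with $V$ | $V$ with $V$ |
|---|---|---|---|---|
| weight | $q_a=e^{-2p_a^2/N_a}$ | $1$ | $\tilde q_a=q_a^{m_a}$ | $r=q_c^{m_c^2}q_h^{m_h^2}$ |

We take $N_a\to\infty$ first, so this rule defines the model. We allow any $q_a,\tilde q_a,r\in[0,1)$.

We use the following theorem of Bożejko and Speicher [20]. For symmetric weights $q_{ij}\in[-1,1]$ there is a Fock space with $a_ia_j^*-q_{ij}a_j^*a_i=\delta_{ij}$. States with different chord content are orthogonal, and the vacuum moments of $a_i+a_i^*$ obey the chord rule.

Induction on chord number in the $i=j$ relation gives $\|a_i\|^2\le(1-q_{ii})^{-1}$. Hence $\tau$ is a trace on an algebra of bounded operators, with
$$\|H_a\|\le\ell_a\equiv\frac{2}{\sqrt{1-q_a}},\qquad \|V\|\le v\equiv\frac{2}{\sqrt{1-r}} .$$

### 2.1 The isolated systems

The operators $H_c$ and $H_h$ commute. Their joint spectrum is the rectangle $K=[-\ell_c,\ell_c]\times[-\ell_h,\ell_h]$, with points $\xi=(x,y)$. Their joint distribution is $d\mu=\rho_c(x)\rho_h(y)\,dx\,dy$, where [3, 4]
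$$\rho_a(\ell_a\cos\theta)=\frac{(q_a;q_a)_\infty\,|(e^{2i\theta};q_a)_\infty|^2}{2\pi\ell_a\sin\theta}.\tag{2.2}$$
This is a semicircle multiplied by a smooth positive function. We identify functions on $K$ with functions of $(H_c,H_h)$. The trace-preserving conditional expectation onto them is denoted $\mathbb E$. In Fock space it is the projection onto states without $V$ chords.

The orthonormal polynomials $Q_n(\xi)$ of $\mu$, with $n=(n_c,n_h)$, are products of $q$-Hermite polynomials. The averaged squared matrix element of $V$ is [3, 4]
$$f(\xi,\xi')=\sum_n\tilde q_c^{\,n_c}\tilde q_h^{\,n_h}Q_n(\xi)Q_n(\xi')=\prod_a\frac{(\tilde q_a^2;q_a)_\infty}{(\tilde q_ae^{\pm i\theta_a\pm i\theta_a'};q_a)_\infty},\tag{2.3}$$
where the denominator is a product over the four signs. In particular,
$$0<f_-\le f\le f_+,\qquad f_\pm=\prod_a\frac{(\tilde q_a^2;q_a)_\infty}{(\pm\tilde q_a;q_a)_\infty^4}.$$

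### 2.2 Heat transport between the systems

For $F,P\in C^2(K)$, define
$$\langle F\rangle_t=\tau\big(Fe^{-iHt}Pe^{iHt}\big),\qquad I(t)=\frac{d\langle F\rangle_t}{dt},\qquad \Phi(s)=\int_0^\infty e^{-st}\langle F\rangle_t\,dt .\tag{2.4}$$
The heat current $I=\dot E_c$ corresponds to
$$F=x,\qquad P=\frac{e^{-\beta_cx-\beta_hy}}{Z_cZ_h},\qquad\beta_c>\beta_h\ge0 ,\tag{2.5}$$
with $Z_a=\tau(e^{-\beta_aH_a})$. At fixed time $I=\epsilon^2j(t)+O(\epsilon^4)$, where
$$j(t)=2\iint d\mu(\xi)\,d\mu(\xi')\,f(\xi,\xi')P(\xi)\,[F(\xi')-F(\xi)]\,\frac{\sin\Omega t}{\Omega},\qquad\Omega=x'+y'-x-y .\tag{2.6}$$
For the choice (2.5), this is the current of [1] written in the energy basis.

At finite coupling we work with the resolvent $R_z=(z-H)^{-1}$. Define
$$G_z=\mathbb E[R_z],\qquad g_z(\phi)=\int\phi\,G_z\,d\mu,\qquad M_{z,w}=\mathbb E[R_zPR_w].$$
For $\operatorname{Re}s>0$, set $z=E+is/2$ and $w=E-is/2$. The spectral theorem and one contour integral give
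$$\Phi(s)=\int\frac{dE}{2\pi}\int d\mu\,F\,M_{z,w}.\tag{2.7}$$
We also define
$$\alpha_{E,s}=\frac{g_w-g_z}{2\pi i},\qquad \alpha_E(\phi)=\tau\big(\phi\,\delta(E-H)\big),\qquad D(E)=\alpha_E(1).\tag{2.8}$$
For real $s$, $\alpha_{E,s}$ is a positive measure on $K$. It is the Lorentzian smoothing of $\alpha_E$ in energy. A superscript $0$ denotes $\epsilon=0$, so that $\alpha^0_E=\delta(E-x-y)\,\mu$ and $D^0=\rho_c*\rho_h$.

## 3 Heat transport in a toy model

Take $\tilde q_c=\tilde q_h=r=0$, so that nothing can cross a $V$ chord. Then $V$ acts as a Wigner matrix. If also $q_a=0$, we have the RMT model of [1] with constant matrix elements. The known equations for a deformed Wigner matrix (see [9]) are
$$G_z=\frac1{z-x-y-\epsilon^2g_z(1)},\qquad M_{z,w}=G_zG_w\Big(P+\epsilon^2\!\int M_{z,w}\,d\mu\Big).$$
Subtracting the first equation at $z$ and at $w$ gives $G_w-G_z=iG_zG_w\,[s+2\pi\epsilon^2\alpha_{E,s}(1)]$. Hence
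$$\Phi(s)=\int dE\;\frac{\alpha_{E,s}(FP)+2\pi\epsilon^2s^{-1}\alpha_{E,s}(F)\,\alpha_{E,s}(P)}{s+2\pi\epsilon^2\alpha_{E,s}(1)} .\tag{3.1}$$

The integrand is the resolvent of a classical process. At rate $2\pi\epsilon^2\alpha_{E,s}(1)$, the pair of energies is redrawn from a broadened energy shell. Expanding the denominator in $\epsilon^2$ produces the NESS, and keeping it intact produces the decay. We now show that this structure survives when crossings are allowed.

## 4 Heat transport in the DSSYK model

### 4.1 Connected diagrams and regimes of convergence

For a pairing $\pi$ of $2k$ points, let $\tau_\pi(\phi_1,\dots,\phi_{2k})$ be the part of $\tau(V\phi_1\cdots V\phi_{2k})$ in which the $V$'s are paired by $\pi$. Call $\pi$ *connected* if its chords cannot be split into two non-empty families that do not cross each other. Define
$$\kappa_k(\xi_1,\dots,\xi_{2k})=\sum_{\pi\ \mathrm{connected}}\ \sum_{n_1,\dots,n_{2k}}\tau_\pi(Q_{n_1},\dots,Q_{n_{2k}})\prod_iQ_{n_i}(\xi_i).\tag{4.1}$$
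Thus $\kappa_1=f$, and $\kappa_2$ is the kernel of the crossed four-point function.

Let $\|\phi\|_{C^l}=\sum_{|b|\le l}\|\partial^b\phi\|_\infty/b!$, and let $\Lambda_k$ be the sum (4.1) with each $Q_{n_i}(\xi_i)$ replaced by $\|Q_{n_i}\|_{C^3}$. Appendix A.1 shows that
$$\Lambda_k\le(vB)^{2k},\qquad\text{and}\qquad\Lambda_k\le(2r)^{k-1}(8B^2)^k\ \text{ if } r\le\tfrac12 .\tag{4.2}$$
The constant $B$ is finite, independent of $r$, and nondecreasing in $\tilde q_a$. We consider two regimes.

- **Weak coupling.** The weights are arbitrary and $0<\epsilon\le\epsilon_0$. The threshold $\epsilon_0\in(0,\frac12]$ depends only on the weights.
- **Heavy operators.** The coupling $\epsilon>0$ is arbitrary and
$$\sup|f-1|+\sum_{k\ge2}(2k-1)\,2^{k-1}\Lambda_k\le\tfrac13 .\tag{4.3}$$
By (2.3) and (4.2), this holds at any fixed $q_c,q_h$ once $m_c$ and $m_h$ exceed a finite value.

Write $g_z^{\,i}$ for $i$ consecutive arguments of $\kappa_k$, each integrated against $G_z\,d\mu$. The self-energy and the vertex are
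$$\Sigma_z(\xi)=\sum_{k\ge1}\epsilon^{2k-2}\,\kappa_k(g_z^{\,2k-1},\xi),\tag{4.4}$$
$$U_{z,w}(\xi,\xi')=\sum_{k\ge1}\epsilon^{2k-2}\sum_{i+j=2k-2}\kappa_k(g_z^{\,i},\xi',g_w^{\,j},\xi).\tag{4.5}$$

### 4.2 Exact solution and equilibration

**Result 1.** *In either regime, (4.4) and (4.5) converge uniformly for all non-real $z,w$. The Hamiltonian $H$ has a bounded density of states $D$, and*
$$G_z=\frac{1}{z-x-y-\epsilon^2\Sigma_z}.\tag{4.6}$$
*With $z=E+is/2$ and $w=E-is/2$, define*
$$(\mathcal L_{E,s}h)(\xi)=2\pi\int\alpha_{E,s}(d\xi')\,U_{z,w}(\xi,\xi')\,[h(\xi')-h(\xi)].\tag{4.7}$$
*For $s>0$ the kernel $U_{z,w}$ is symmetric and strictly positive, so $\mathcal L_{E,s}$ generates a reversible Markov process. Moreover,*
$$\boxed{\ \Phi(s)=\int dE\ \alpha_{E,s}\Big(F\,(s-\epsilon^2\mathcal L_{E,s})^{-1}P\Big)\ }\tag{4.8}$$
*At weak coupling, (4.8) holds for all $\operatorname{Re}s>0$.*

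These equations are closed. Eq. (4.6) fixes the expansion of $G_z$ in $1/z$ recursively, and hence fixes $G_z$. The dynamics still has memory, which is carried by the $s$ dependence of $\alpha_{E,s}$ and of the rates. Setting $U=1$ gives back (3.1).

**Result 2.** *In either regime, at fixed $\epsilon$,*
$$\lim_{t\to\infty}I(t)=0,\qquad\lim_{t\to\infty}\langle F\rangle_t=F_\infty\equiv\int_{D>0}dE\ \frac{\alpha_E(F)\,\alpha_E(P)}{D(E)} .\tag{4.9}$$
*At weak coupling, $\int_0^\infty|\langle F\rangle_t-F_\infty|^2dt\le C\epsilon^{-2}$ with $C$ independent of $\epsilon$.*

Here $\alpha_E(P)$ is the conserved distribution of the total energy, and $\alpha_E(F)/D(E)$ is the microcanonical average for the interacting Hamiltonian. So the subsystem energies forget everything about the initial state except the distribution of $H$. For identical systems, exchange symmetry gives $E_c(\infty)=E_h(\infty)$ exactly.

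### 4.3 The heat current at all times

At $\epsilon=s=0$, the generator (4.7) reduces to the golden rule on a sharp energy shell:
$$(\mathcal L^0_Eh)(\xi)=2\pi\int d\mu(\xi')\,\delta(E-x'-y')\,f(\xi,\xi')\,[h(\xi')-h(\xi)].$$
Define
$$\mathcal F(u)=\int dE\ \alpha^0_E\big(F\,e^{u\mathcal L_E^0}P\big),\qquad J(u)=\mathcal F'(u).\tag{4.10}$$

**Result 3.** *There is a constant $C$, depending only on the weights and on the $C^2$ norms of $F$ and $P$, such that for $0<\epsilon\le\epsilon_0$,*
$$\boxed{\ \sup_{t\ge0}\Big|I(t)-\epsilon^2\big[j(t)-J(0)+J(\epsilon^2t)\big]\Big|\le C\epsilon^4\log\frac1\epsilon\ }\tag{4.11}$$
$$\sup_{t\ge0}\big|\langle F\rangle_t-\mathcal F(\epsilon^2t)\big|\le C\epsilon^2\log\frac1\epsilon .\tag{4.12}$$

We now specialize to the heat current (2.5) and go through the stages.

**Transients.** At fixed $t$, (4.11) reduces to the result of [1]. The power $\epsilon^4$ cannot be improved. Summing over the three pairings of four $V$'s, the coefficient of $\epsilon^4t^3$ in $I(t)$ is
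$$\tfrac16\,\tau\big(P\,\mathrm{ad}_V^4H_c\big)=\tfrac13(1-\tilde q_c)\big[5+r-3(1+r)\tilde q_c\big]E_c(0)\ne0 .$$
The $\epsilon^4$ term of the approximation is linear in $t$ and cannot cancel it.

**Steady state.** Since $\sin(\Omega t)/\Omega\to\pi\delta(\Omega)$ in (2.6), the NESS current of [1] is $\epsilon^2J(0)$. It is approached as $j(t)-J(0)=O(t^{-5})$ [1]. By (4.11), this plateau describes the true current throughout $1\ll t\ll\epsilon^{-2}$.

**Decay of the steady state.** Each energy shell relaxes exponentially, with rates between $2\pi\epsilon^2f_-D^0(E)$ and $2\pi\epsilon^2f_+D^0(E)$. These rates vanish at the spectral edges, so the sum over shells is a power law. Appendix D.3 shows that, as $u\to\infty$,
$$J(u)\sim\frac{15\sqrt\pi}{128}\,\frac{d}{\gamma^{5/2}}\,\frac{(\beta_c-\beta_h)\cosh(\beta_c\ell_c+\beta_h\ell_h)}{Z_cZ_h}\;u^{-7/2},\tag{4.13}$$
where
$$d=\frac1{8\pi}\prod_a(1-q_a)^{3/4}(q_a;q_a)^3_\infty,\qquad\gamma=2\pi df_+ .$$
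The exponent is independent of $q_a$, $m_a$ and the temperatures. The tail dominates the error in (4.11) for $1\ll\epsilon^2t\ll[\epsilon^2\log(1/\epsilon)]^{-2/7}$.

**The final state.** The two systems need not end in a Gibbs state at a common temperature. For identical systems and $\epsilon\to0$, the final state in (4.9) has weight
$$\frac{\alpha^0_E(P)}{D^0(E)}=\frac{e^{-(\beta_c+\beta_h)E/2}}{Z_cZ_h}\Big\langle\cosh\frac{(\beta_c-\beta_h)(x-y)}2\Big\rangle_E ,$$
where $\langle\cdot\rangle_E$ is the average over the shell. The last factor tends to $1$ at both edges and exceeds $1$ between them. The weight is therefore not an exponential in $E$. At finite $q$ the energy fluctuations are comparable to the bandwidth, and ensembles are not equivalent.

## 5 Conclusions and Outlook

We have summed the heat current between two DSSYK systems to all orders in the coupling and proved that they equilibrate. At weak coupling, the two-point data that determine the transient and the NESS also determine the whole subsequent decay. Crossings between interaction chords affect only the error term in (4.11).

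Several cases are not covered. Our constants are not uniform as $q\to1$, so the conformal and Gaussian limits of [1] need separate treatment. Light operators at strong coupling lie outside both regimes. A product $O_cO_h$ of independently disordered operators agrees with (2.1) at order $\epsilon^2$, but has different diagrams beyond it. We also do not know whether the logarithm in (4.11) is necessary.

A natural next step is a chain of DSSYK systems, where a version of (4.8) might lead to a proof of energy diffusion.

## A Summing the chord diagrams

The $2k$ endpoints of $\pi$ cut the circle into $2k$ arcs. If $\pi$ is connected, then **any line joining two different arcs crosses a chord of $\pi$**. Otherwise the line would split the chords into two non-empty families that do not cross. Both subsections rest on this fact.

### A.1 Bound on the connected kernels

The monic $q$-Hermite polynomials obey $h_{n+1}=xh_n-(1+q+\dots+q^{n-1})h_{n-1}$. The subtracted term removes the pairings of a new node with the $n$ preceding nodes. By induction, inserting $h_n(H_a)$ in a trace inserts $n$ nodes that may not pair with each other.

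It follows that in $\tau_\pi(Q_{n_1},\dots,Q_{n_{2k}})$ every Hamiltonian chord joins two different arcs. There are $\frac12\sum_i|n_i|$ such chords, where $|n|=n_c+n_h$. For connected $\pi$, each of them crosses a $V$ chord.

Let $\tilde q=\max_a\tilde q_a$ and let $\mathrm{cr}(\pi)$ be the number of crossings of $\pi$. Since all weights are nonnegative,
$$0\le\tau_\pi(Q_{n_1},\dots,Q_{n_{2k}})\le r^{\mathrm{cr}(\pi)}\,\tilde q^{\,\frac12\sum|n_i|}\,\tau(Q_{n_1}\cdots Q_{n_{2k}})\le r^{\mathrm{cr}(\pi)}\prod_i\tilde q^{\,|n_i|/2}\|Q_{n_i}\|_\infty .$$

The one-variable orthonormal polynomial equals $(q;q)_n^{-1/2}\sum_l\binom nl_qe^{i(n-2l)\theta}$, so it is bounded by $(n+1)(q;q)_\infty^{-3/2}$. By Markov's inequality, its first three derivatives also grow at most polynomially in $n$. Therefore
$$B\equiv\sum_n\tilde q^{\,|n|/2}\|Q_n\|_\infty\|Q_n\|_{C^3}<\infty,\qquad\Lambda_k\le B^{2k}\sum_{\pi\ \mathrm{connected}}r^{\mathrm{cr}(\pi)} .$$

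The sum of $r^{\mathrm{cr}(\pi)}$ over all pairings is $\tau(V^{2k})\le v^{2k}$. This gives the first bound in (4.2). A connected pairing has $\mathrm{cr}(\pi)\ge k-1$, so $r^{\mathrm{cr}(\pi)}\le(2r)^{k-1}2^{-\mathrm{cr}(\pi)}$ for $r\le\frac12$. Since $v^2=8$ at $r=\frac12$, the second bound follows.

The chord rule makes $\kappa_k$ real and invariant under rotations and reflections of its arguments. Rotation gives $U_{z,w}(\xi,\xi')=U_{w,z}(\xi',\xi)$. Reflection gives $U_{z,w}=U_{w,z}$, and conjugation gives $\overline{U_{z,w}}=U_{\bar z,\bar w}$. Hence $U_{z,\bar z}$ is real and symmetric.

### A.2 Dyson, Bethe–Salpeter and Ward identities

Let $Y_1,\dots,Y_{2k}$ be words in $H_c,H_h,V$. In $\tau(VY_1\cdots VY_{2k})$, keep the diagrams in which the displayed $V$'s are paired by $\pi$ and every other $V$ is paired within its own word. We claim that their sum is
$$\tau_\pi(\mathbb EY_1,\dots,\mathbb EY_{2k}).\tag{A.1}$$

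To see this, introduce a separate copy of $V$ for each chord of $\pi$ and for each $Y_i$, with all mutual weights equal to $r$. The restricted sum becomes an unrestricted trace. Write it as $\tau(ZY_i)=\langle Z^*\Omega_0,Y_i\Omega_0\rangle$, where $\Omega_0$ is the vacuum. The states $Z^*\Omega_0$ and $Y_i\Omega_0$ involve disjoint sets of copies, so only their components without $V$ chords overlap. We may thus replace $Y_i$ by $\mathbb EY_i$, for each $i$ in turn. This proves (A.1).

Now take $P$ and a test function $\psi$ to be polynomials, and take $|z|,|w|$ large. The diagram expansions then converge absolutely. In $\tau(VR_z\psi)$, let $\pi$ be the connected component of $V$ chords containing the first $V$. Any other $V$ chord crosses no chord of $\pi$, so it stays within one arc. Summing over the ways of marking $l$ letters $V$ in $R_z$ gives $R_z(\epsilon VR_z)^l$. By (A.1),
$$\epsilon\,\tau(VR_z\psi)=\sum_k\epsilon^{2k}\sum_{\pi\ \mathrm{connected}}\tau_\pi(G_z,\dots,G_z,G_z\psi)=\epsilon^2\!\int\Sigma_zG_z\psi\,d\mu .$$
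Applying $\mathbb E$ to $(z-H)R_z=1$ now gives (4.6).

Apply the same decomposition to $\tau(VR_zPR_w\psi)$. The arc containing $P$ carries $M=M_{z,w}$, the arcs before it carry $G_z$, and the arcs after it carry $G_w$. Separating the case in which $P$ lies in the last arc, we obtain
$$\epsilon\,\mathbb E[VR_zPR_w]=\epsilon^2\Sigma_zM+\epsilon^2G_w\,UM,\qquad (UM)(\xi)\equiv\int U_{z,w}(\xi,\xi')M(\xi')\,d\mu(\xi').$$
Together with $(z-H)R_zPR_w=PR_w$ and (4.6), this yields
$$M=G_zG_w\,(P+\epsilon^2UM).\tag{A.2}$$
The identity extends to continuous $P$ by uniform approximation.

Finally, replacing $g_z$ by $g_w$ in (4.4) one argument at a time gives $\Sigma_z-\Sigma_w=U(G_z-G_w)$. With (4.6), this is the Ward identity
$$G_w-G_z=G_zG_w\big[z-w+\epsilon^2U(G_w-G_z)\big].\tag{A.3}$$

## B Convergence up to the real axis

From now on, $\|\cdot\|$ denotes the norm of the Banach algebra $C^2(K)$, or the induced norm of a functional or operator on it. For a kernel $U=\sum U_{nn'}Q_n\otimes Q_{n'}$ we put $\|U\|_\otimes=\sum|U_{nn'}|\,\|Q_n\|\,\|Q_{n'}\|$. At weak coupling, constants $C$ are independent of $\epsilon,E,s,t$, and we decrease $\epsilon_0$ finitely many times. By conjugation it is enough to treat $\operatorname{Im}z>0$.

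### B.1 Weak coupling

**An integral estimate.** Let $W=z-x-y-\Theta(\xi)$, where $\|\Theta\|_{C^3}\le\frac12$ and $\operatorname{Im}W>0$ on $K$. We claim that
$$\Big|\int\phi\,W^{-l}\,d\mu\Big|\le\frac{C_0\|\phi\|}{(1+|z|)^l},\qquad l=1,2,\tag{B.1}$$
with $C_0$ depending only on $q_c,q_h$.

For $|z|\ge2(\ell_c+\ell_h)+1$ this follows from $|W|\ge|z|/2$. For smaller $|z|$ we integrate by parts. The derivatives $W_x,W_y$ lie within $\frac12$ of $-1$, and $\rho_c\rho_h$ vanishes on $\partial K$. Hence
$$\int\frac{\phi}{W}\,d\mu=-\int\partial_x\Big(\frac{\rho_c\rho_h\phi}{W_x}\Big)\log W\,dx\,dy,$$
$$\int\frac{\phi}{W^2}\,d\mu=-\int\partial_y\Big[\frac1{W_y}\partial_x\Big(\frac{\rho_c\rho_h\phi}{W_x}\Big)\Big]\log W\,dx\,dy .$$

The factors multiplying $\log W$ are bounded by $C\|\phi\|(1+|\rho_c'|)(1+|\rho_h'|)$. This lies in $L^{3/2}$ because the edges are square roots. Also $\log W$ is uniformly bounded in $L^3$, since $0<\arg W<\pi$, $|\operatorname{Re}W|\le|W|\le C$ and $\partial_x\operatorname{Re}W\le-\frac12$. Hölder's inequality gives (B.1).

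**Continuation.** Let $\mathcal O$ be the component of the open set $\{z:\operatorname{Im}z>0,\ \|g_z\|<2C_0\}$ that contains large $z$. By (4.2), for small $\epsilon_0$ the series (4.4) converges uniformly on $\mathcal O$, with $\|\Sigma_z\|_{C^3}\le C$ and $\epsilon^2\|\Sigma_z\|_{C^3}\le\frac12$. So (4.6) holds on $\mathcal O$ by analyticity.

The Schwarz inequality for $\mathbb E$ gives
$$-\operatorname{Im}G_z=\operatorname{Im}z\ \mathbb E[R_z^*R_z]\ge\operatorname{Im}z\,|G_z|^2 .$$
Thus $W=1/G_z$ has $\operatorname{Im}W\ge\operatorname{Im}z$. Eq. (B.1) applies and improves the bound on $\mathcal O$ to $\|g_z\|\le C_0$. Therefore $\mathcal O$ is also closed in the upper half-plane, and is all of it.

**Regularity.** Differentiating (4.6) gives $\partial_zG_z=-(1-\epsilon^2\partial_z\Sigma_z)W^{-2}$, and (4.4) gives $\|\partial_z\Sigma_z\|\le C\|\partial_zg_z\|$. By (B.1),
$$\|\partial_zg_z\|\le C_0(1+|z|)^{-2}\big(1+C\epsilon^2\|\partial_zg_z\|\big).$$
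The left side is finite for non-real $z$, so the last term can be absorbed.

Next, $G_z-G^0_z=\epsilon^2\int_0^1\Sigma_zW_b^{-2}\,db$ with $W_b=z-x-y-b\epsilon^2\Sigma_z$. We have $\operatorname{Im}W_b>0$ by convexity, so (B.1) applies again. Altogether,
$$\|\partial_zg_z\|\le\frac{C}{(1+|z|)^2},\qquad\|g_z-g_z^0\|\le\frac{C\epsilon^2}{(1+|z|)^2}.\tag{B.2}$$

Thus $g_z$ is Lipschitz up to the real axis from either side. By (4.5), $U_{z,w}$ is Lipschitz in $\|\cdot\|_\otimes$, and $\|U_{z,w}-f\|_\otimes\le C\epsilon^2$. In particular $U_{z,\bar z}\ge f_-/2$. The limits of $\alpha_{E,s}$ and $\mathcal L_{E,s}$ at $s=0$ exist, and $\alpha_{E,0}=\alpha_E$ is a positive measure of bounded mass $D(E)$.

### B.2 Heavy operators

Let $X(z)=\epsilon^2\int|G_z|^2d\mu$, so that $\epsilon^2|g_z(Q_n)|^2\le X(z)$. Let $\mathcal O$ be the component of $\{X<2\}$ in the upper half-plane that contains large $z$. By (4.3), both series converge uniformly on $\mathcal O$ and its conjugate, and $\sup|U_{z,w}-1|\le\frac13$. Eqs. (4.6) and (A.3) hold there by analyticity.

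At $w=\bar z$, (A.3) implies
$$-\operatorname{Im}G_z\ \ge\ \tfrac23\,\epsilon^2|G_z|^2\int(-\operatorname{Im}G_z)\,d\mu .$$
Integrating over $\mu$ gives $X\le\frac32$. As before, $\mathcal O$ is the whole half-plane. Since $g_z(1)$ is bounded, $H$ has a bounded density of states.

In both regimes, (A.2) and (A.3) now extend analytically to all non-real $z,w$.

## C The jump process and equilibration

### C.1 The resolvent of a jump generator

Let $\alpha$ be a positive measure on $K$ of mass $D$. Let $U$ be real and symmetric, with $U\ge u_->0$ and $\|U\|_\otimes\le u_+$, and define $\mathcal L$ as in (4.7). Let $\Pi h$ be the constant $\alpha(h)/D$, or $h(0,0)$ if $D=0$. We claim that on $C^2(K)$, for $\operatorname{Re}\sigma>0$,
$$(\sigma-\mathcal L)^{-1}=\frac{\Pi}{\sigma}+\mathcal N,\qquad\|\mathcal N\|\le\frac{C}{|\sigma|+D},\tag{C.1}$$
with $C$ depending only on $u_\pm$.

The case $D=0$ is immediate. Otherwise rescale to $D=1$. On $L^2(\alpha)$ the generator is self-adjoint and annihilates constants, and
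$$-\langle h,\mathcal Lh\rangle=\pi\iint U\,|h(\xi)-h(\xi')|^2\,d\alpha\,d\alpha\ \ge\ 2\pi u_-\|h-\Pi h\|^2_{L^2(\alpha)} .\tag{C.2}$$
So if $\Pi\phi=0$, the equation $(\sigma-\mathcal L)h=\phi$ has a unique solution in $L^2(\alpha)$, of norm at most $C\|\phi\|/(1+|\sigma|)$. It extends uniquely to a solution on all of $K$ by
$$h=\frac{\phi+2\pi\int Uh\,d\alpha}{\sigma+\nu},\qquad\nu(\xi)=2\pi\int U(\xi,\xi')\,\alpha(d\xi') .$$
Since $\nu\ge2\pi u_-$ and $\|\nu\|\le 2\pi u_+$, the extension obeys a bound of the same form in $C^2(K)$. This proves (C.1).

### C.2 Proof of Result 1

Put $\sigma=s/\epsilon^2$ and $\mathcal R=(\sigma-\mathcal L_{E,s})^{-1}$. For real $s$, this inverse exists in both regimes by (C.1).

For complex $s$ at weak coupling, apply (C.1) to $\mathcal L_{E,0}$. The difference $\delta\mathcal L=\mathcal L_{E,s}-\mathcal L_{E,0}$ annihilates constants, and $\|\delta\mathcal L\|\le C|s|$ by appendix B.1. Hence $\|\delta\mathcal L\,\mathcal N\|\le C\epsilon^2|\sigma|/(|\sigma|+D)\le\frac12$, and
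$$\sigma\mathcal R=(\Pi+\sigma\mathcal N)(1-\delta\mathcal L\,\mathcal N)^{-1},\qquad\|\sigma\mathcal R-\Pi\|\le\frac{C|\sigma|}{|\sigma|+D(E)} .\tag{C.3}$$
No lower bound on $D(E)$ is needed, so this includes the spectral edges.

With $\nu_{E,s}=2\pi\int U\,d\alpha_{E,s}$, the Ward identity reads
$$G_w-G_z=iG_zG_w\,(s+\epsilon^2\nu_{E,s}).$$
The last factor is positive for real $s$. For complex $s$ at weak coupling its modulus is at least $|s|(1-C\epsilon^2)$, because $\nu_{E,0}\ge0$ and $|\nu_{E,s}-\nu_{E,0}|\le C|s|$. We may therefore define
$$h=\frac{P+\epsilon^2UM}{s+\epsilon^2\nu_{E,s}}\in C^2(K).$$
Eq. (A.2) becomes $M\,d\mu=2\pi h\,d\alpha_{E,s}$. Substituting this into the definition of $h$ gives $(s-\epsilon^2\mathcal L_{E,s})h=P$. Eq. (2.7) is then (4.8).

### C.3 Proof of Result 2

**Weak coupling.** Let $s_0=4(\ell_c+\ell_h+v)$ and $\varpi(E)=(1+E^2)^{-1}$. For $|s|\le s_0$, (B.2) gives $\|\alpha_{E,s}-\alpha_E\|\le C|s|\varpi$. Also $\|\alpha_E\|=D(E)$, which is bounded and compactly supported. So (4.8) and (C.3) imply
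$$|s\Phi(s)-F_\infty|\le C|s|+C\int dE\,\frac{D\,|\sigma|}{|\sigma|+D}\le C\min(|\sigma|,1).\tag{C.4}$$

For $|s|\ge s_0$, the series
$$s\Phi(s)=\sum_{n\ge0}s^{-n}\,\tau\big(P\,(i\,\mathrm{ad}_H)^nF\big)\tag{C.5}$$
converges geometrically and is bounded. Thus $|\Phi-F_\infty/s|\le C\min(\epsilon^{-2},|s|^{-1})$ on the whole right half-plane. Plancherel's theorem gives the stated integral bound. A square-integrable Lipschitz function tends to zero, so $\langle F\rangle_t\to F_\infty$.

**Heavy operators.** Here constants may depend on $\epsilon$. For real $s$, (4.8) and (C.1) give
$$s\Phi(s)=\int dE\,\frac{\alpha_{E,s}(F)\,\alpha_{E,s}(P)}{\alpha_{E,s}(1)}+O\Big(\int dE\,\min\big(\sigma,\alpha_{E,s}(1)\big)\Big).$$
As $s\downarrow0$, the Lorentzian smoothing $\alpha_{E,s}(\phi)$ converges to $\alpha_E(\phi)$ in $L^1(dE)$, so the error term vanishes. The map $(a,b,c)\mapsto ab/c$ is Lipschitz on the cone $|a|,|b|\le Cc$. Hence $s\Phi(s)\to F_\infty$.

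It remains to exclude persistent oscillations. For complex $s$, the resolvent identity gives $\int M\,d\mu=[g_w(P)-g_z(P)]/(is)$, which is at most $C/|s|$ in modulus. Insert $U=1+(U-1)$ in (A.2), and use $|U-1|\le\frac13$ and $\epsilon^2\|G_zG_w\|_{L^1}\le\frac32$. The result is
$$\|M\|_{L^1}\le C+\frac{C}{|s|}+\frac12\|M\|_{L^1} .$$
For bounded $s$ we also have $M=O(E^{-2})$ at large $E$. By (2.7), $\Phi$ is bounded near every nonzero point of the imaginary axis.

By polarization we may take $F=\bar P$. Then $\langle F\rangle_t$ is the Fourier transform of a positive measure, whose Poisson integral is $\pi^{-1}\operatorname{Re}\Phi$. This measure is therefore absolutely continuous away from zero. By the Riemann–Lebesgue lemma, $\langle F\rangle_t$ converges to its atom at zero, which is $\lim_{s\downarrow0}s\Phi(s)=F_\infty$.

In both regimes $\langle F\rangle_t$ converges and has a bounded second derivative. Hence $I(t)\to0$.

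## D Estimates uniform in time

### D.1 The current

Abbreviate
$$(\alpha,\mathcal L)=(\alpha_{E,s},\mathcal L_{E,s}),\qquad(\alpha_1,\mathcal L_1)=(\alpha^0_{E,s},\mathcal L^0_{E,s}),\qquad(\alpha_0,\mathcal L_0)=(\alpha^0_E,\mathcal L^0_E).$$
By appendix B.1, for $|s|\le s_0$,
$$\begin{aligned}\|\alpha-\alpha_1\|+\|\mathcal L-\mathcal L_1\|&\le C\epsilon^2\varpi,\\ \|\alpha_1-\alpha_0\|+\|\mathcal L_1-\mathcal L_0\|&\le C|s|\varpi,\\ \|\alpha_0\|+\|\mathcal L_0\|&\le CD^0\le C\varpi .\end{aligned}\tag{D.1}$$
Write $\mathcal R_0=(\sigma-\mathcal L_0)^{-1}=\Pi_0/\sigma+\mathcal N_0$, and let hats denote Laplace transforms. Using $\sigma\mathcal R=1+\mathcal L\mathcal R$ and $\int dE\,\alpha(\phi)=\tau(\phi)$, we find
$$\hat I(s)=\int dE\,\alpha(F\mathcal L\mathcal RP),\qquad\hat J(\sigma)=\int dE\,\alpha_0(F\mathcal L_0\mathcal R_0P).$$
The convolution of the two Lorentzians in $\alpha_1(F\mathcal L_1P)$ is $s/[\pi(s^2+\Omega^2)]$. Comparing with (2.6) gives
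$$\epsilon^2\hat j(s)=\frac1\sigma\int dE\,\alpha_1(F\mathcal L_1P).$$
Letting $\epsilon\to0$ at fixed $s$ confirms that $\hat j$ is the $\epsilon^2$ coefficient of $\hat I$.

Let $e(t)$ be the difference inside the modulus in (4.11). Its transform is
$$\hat e=\hat I-\epsilon^2\hat j+J(0)/\sigma-\hat J(\sigma).$$
We bound it in three ranges of the right half-plane.

**Low frequencies, $|s|\le\epsilon^2$.** By (D.1), $|\epsilon^2\hat j-J(0)/\sigma|\le C|s|/|\sigma|=C\epsilon^2$. Since $\|\mathcal L\mathcal R\|\le C$, replacing $\alpha$ by $\alpha_0$ in $\hat I$ also costs at most $C\epsilon^2$. The generators annihilate constants, so the remaining difference is
$$\mathcal L\mathcal R-\mathcal L_0\mathcal R_0=\sigma\mathcal R\,(\mathcal L-\mathcal L_0)\,\mathcal N_0 .$$
Its norm is at most $C\epsilon^2\varpi/(|\sigma|+D^0)$, and the factor $\|\alpha_0\|=D^0$ cancels the denominator. Hence $|\hat e|\le C\epsilon^2$.

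**Intermediate frequencies, $\epsilon^2\le|s|\le s_0$.** Using $\sigma\mathcal L\mathcal R=\mathcal L+\mathcal L^2\mathcal R$,
$$\sigma\hat e=\int dE\,\big[\alpha(F\mathcal LP)-\alpha_1(F\mathcal L_1P)\big]+\int dE\,\big[\alpha(F\mathcal L^2\mathcal RP)-\alpha_0(F\mathcal L_0^2\mathcal R_0P)\big].$$
The first integral is $O(\epsilon^2)$ by (D.1). In the second, $\alpha-\alpha_0$ and $\mathcal L-\mathcal L_0$ are $O(|s|\varpi)$, both resolvents are $O(1/|\sigma|)$, and $\mathcal R-\mathcal R_0=\mathcal R(\mathcal L-\mathcal L_0)\mathcal R_0$. So it is $O(|s|/|\sigma|)=O(\epsilon^2)$. Hence $|\hat e|\le C\epsilon^4/|s|$.

**High frequencies, $|s|\ge s_0$.** Here $\hat I$ is the sum of the terms with $n\ge2$ in (C.5), since the $n=1$ term vanishes. It is analytic for complex $|\epsilon|\le1$ and bounded there by $C/|s|^2$. It is even in $\epsilon$ and vanishes at $\epsilon=0$. Cauchy's estimate gives $|\hat I-\epsilon^2\hat j|\le C\epsilon^4/|s|^2$. Also $|\hat J(\sigma)-J(0)/\sigma|\le C/|\sigma|^2=C\epsilon^4/|s|^2$.

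Together, the three bounds give
$$\int d\omega\,|\hat e(\eta+i\omega)|\le C\epsilon^4\log\frac1\epsilon$$
uniformly in $\eta>0$. Fourier inversion yields $|e(t)|\le Ce^{\eta t}\epsilon^4\log(1/\epsilon)$. Letting $\eta\downarrow0$ proves (4.11).

### D.2 The energy

The transform of $\langle F\rangle_t-\mathcal F(\epsilon^2t)$ is $\Delta(s)/s$, where $\Delta=\hat I(s)-\hat J(\sigma)$. We have $|\Delta|\le C\epsilon^2/(1+|s|)$. For $|s|\le s_0$ this follows from $\Delta=\hat e+\epsilon^2\hat j-J(0)/\sigma$ and (D.1). For larger $|s|$ it holds for $\hat I$ and $\hat J$ separately.

By (C.4), and by (C.1) applied to $\mathcal L_0$, there is a constant $\Delta_0$ with $|\Delta-\Delta_0|\le C|\sigma|$. Necessarily $|\Delta_0|\le C\epsilon^2$. After we subtract $\Delta_0(1-e^{-t})$, the transform satisfies
$$\Big|\frac{\Delta(s)}s-\frac{\Delta_0}{s(1+s)}\Big|\le C\min\Big(\frac1{\epsilon^2},\ \frac{\epsilon^2}{|s|(1+|s|)}\Big).$$
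Its integral along any vertical line is $O(\epsilon^2\log(1/\epsilon))$. Fourier inversion proves (4.12).

### D.3 Long-time limit of $J$

Consider $-\mathcal L^0_E$ on functions of mean zero on the shell. By the identity in (C.2), it lies between $2\pi D^0\min f$ and $2\pi D^0\max f$, with the extrema taken on the shell. Since $D^0$ is continuous and positive inside the spectrum, shells away from the edges contribute to $J(u)$ an amount exponentially small in $u$.

Let $\eta$ be the distance of $E$ from an edge. By (2.2), $\rho_a$ vanishes at its own edges as a square root with coefficient $(1-q_a)^{3/4}(q_a;q_a)_\infty^3/\pi$. On the shell, $x$ therefore has a semicircular distribution on an interval of length $\eta$, to leading order. Up to factors $1+O(\eta)$,
$$D^0=d\,\eta^2,\qquad\operatorname{Var}_E(x)=\frac{\eta^2}{16},\qquad-\mathcal L^0_E=\gamma\eta^2\ \text{ on functions of mean zero}.$$
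Moreover,
$$P-\langle P\rangle_E=-(\beta_c-\beta_h)P_\pm\,(x-\langle x\rangle_E)+O(\eta^2),$$
where $P_\pm=e^{\pm(\beta_c\ell_c+\beta_h\ell_h)}/(Z_cZ_h)$ are the values of $P$ at the two edges. Rescaling $\eta$ by $u^{-1/2}$ and using dominated convergence, we obtain
$$J(u)\sim\frac{d\,\gamma}{16}(\beta_c-\beta_h)(P_++P_-)\int_0^\infty\eta^6e^{-\gamma u\eta^2}d\eta .$$
The integral equals $\frac{15\sqrt\pi}{16}(\gamma u)^{-7/2}$, which gives (4.13).
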